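\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bw}{\gamma_{\mathrm{R}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Tight Bounds on the Bandwidth Cost of Converting Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Storage systems save space by changing the parameters of their erasure codes as failure rates change. This operation, called \emph{code conversion}, turns data stored under a $[k^I+r^I,k^I]$ code into data stored under a $[k^F+r^F,k^F]$ code. Its \emph{bandwidth cost} is the amount of data moved. The optimal cost for MDS codes has been studied in detail, but the constructions that attain it design the initial code with the conversion in mind. They do not apply to data that is already stored, typically under a Reed--Solomon (RS) code.

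We study the cost of converting such data. We give an explicit quantity $\Gamma$, defined for all parameters with $k^I\ne k^F$, and show that \emph{every} linear MDS code, suitably interleaved, can be converted at read cost $\Gamma$. An RS code can be converted at this cost into another RS code. For all merges, and whenever $r^I\le r^F$, no pair of systematic MDS codes does better, so designing the initial code saves no bandwidth there. Conversely, for all parameters, $\Gamma$ is the exact optimum for every RS code when the downloads are linear over the field of the code. For RS codes of length $q^{1-o(1)}$ and bounded redundancy in characteristic two, $\Gamma$ remains asymptotically optimal against arbitrary nonlinear downloads and final codes. The proof uses the entropic polynomial Freiman--Ruzsa theorem. It follows that when the number of parities decreases, splitting an RS code can cost an arbitrarily large factor more than splitting a designed code.
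\end{abstract}

\section{Introduction}

Distributed storage systems protect data against device failures with erasure codes. An $[n,k]$ code spreads $k$ information symbols and $r=n-k$ parity symbols over $n$ nodes. It is \emph{maximum distance separable} (MDS) if any $k$ nodes determine the data. Most MDS codes in use are Reed--Solomon (RS) codes.

Failure rates vary over time, and so does the best choice of $n$ and $k$~\cite{KRG}. Maturana and Rashmi~\cite{MR22} formalized the resulting task as \emph{code conversion}: codewords of an initial $[k^I+r^I,k^I]$ code must become codewords of a final $[k^F+r^F,k^F]$ code. The default approach downloads all the data and encodes it again. Two measures of cost are used to compare alternatives:
\begin{enumerate}
\item the \emph{access cost}, which counts the nodes read and written;
\item the \emph{bandwidth cost}, which counts the data sent from and to the nodes.
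\end{enumerate}

The optimal bandwidth cost is known in the \emph{merge regime}, where $k^I$ divides $k^F$~\cite{MRmerge}. For the \emph{split regime}, where $k^F$ divides $k^I$, it was worked out by Maturana and Rashmi~\cite{MRsplit}, Singhvi, Chopra and Rashmi~\cite{SCR}, and Wang and Hu~\cite{WH1,WH2}. These results treat both codes as design choices. To our knowledge, every earlier construction that moves less data than an access-optimal one prepares the initial code for the conversion, for example by adding piggybacks. This leaves open what it costs to convert a code that was never designed to be converted.

\textbf{Scope of this work:} We take the initial code as given and allow arbitrary dimensions $k^I\ne k^F$. Let $M=\lcm(k^I,k^F)$, $\lambda^I=M/k^I$ and $\lambda^F=M/k^F$. Write
\[
k^F=ak^I+b\quad(0\le b<k^I),\qquad e=\lambda^I-a\lambda^F,
\]
and, with $x^+=\max\{x,0\}$, define
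\begin{equation}\label{eq:Gamma}
\Sigma=a\lambda^F(k^I-r^F)^++e\,(b-r^F)^+,\qquad
\Gamma=M-\min\Bigl\{1,\frac{r^I}{r^F}\Bigr\}\,\Sigma .
\end{equation}
Costs are measured in nodes, so the default approach reads $M$.

We first show that every linear MDS code can be converted at read cost $\Gamma$ (Lemma~\ref{lem:any}). For an RS code the conversion is explicit and the final code is again an RS code (Lemma~\ref{lem:RS}). In the merge regime, and whenever $r^I\le r^F$, this is the least cost attainable by any systematic MDS convertible code (Lemma~\ref{lem:cut}).

The smallest case shows the idea. Suppose that node $i$ stores a pair $(x_i,x_i')$ and that each initial codeword has the single parity $(\sum x_i,\sum x_i')$. To merge several codewords into one with two parities, give the information nodes distinct nonzero field elements $z_i$, and let node $i$ send $x_i'-z_ix_i$, which is half of its size. From these messages and the old parities one obtains $\sum z_ix_i$ and $\sum z_i^{-1}x_i'$. They form the second parity of an MDS code.

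We then prove that RS codes can do no better, even when they have parities to spare. If the downloads are linear over the field of the code, the cost is at least $\Gamma$ for all parameters (Lemma~\ref{lem:linear}). Thus RS codes are as hard to convert as any linear MDS code. For long RS codes in characteristic two, the bound holds up to lower-order terms for arbitrary downloads (Lemma~\ref{lem:nonlinear}). Some condition on the length is necessary (Remark~\ref{rem:short}). Theorem~\ref{thm:main} collects these results, and Corollary~\ref{cor:gap} gives the unbounded gap between RS codes and designed codes.

\textbf{Outline of the paper:} Section~\ref{sec:background} gives the model and earlier results. Section~\ref{sec:basic} derives constraints that hold for all MDS codes. Section~\ref{sec:main} contains the conversions and the lower bounds for RS codes. Section~\ref{sec:conclusion} lists open problems.

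\section{Background, Notations and Related Work}\label{sec:background}

We write $[n]=\{1,\dots,n\}$. All codes in this paper are systematic and have at least one parity.

\begin{definition}
An $[n,k,\alpha]_q$ \emph{code} stores $k$ information nodes $x_1,\dots,x_k\in\Fq^\alpha$ and $r=n-k$ parity nodes in $\Fq^\alpha$, which are functions of the information nodes. It is \emph{linear} if these functions are $\Fq$-linear. It is \emph{MDS} if distinct codewords differ in more than $r$ nodes.
\end{definition}

A linear code is MDS exactly when every square block submatrix of its parity map is invertible. The $m$-fold \emph{interleaving} of a code stores $m$ codewords side by side on the same nodes. This is how codes are used in practice, since a node holds a long block of symbols. Interleaving therefore requires no change to stored data. If $\Fq^m$ is identified with $\F_{q^m}$, the $m$-fold interleaving of a linear code is the code with the same matrices over $\F_{q^m}$.

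\begin{definition}
Let $z_1,\dots,z_n\in\Fq$ be distinct and let $v_1,\dots,v_n\in\Fq$ be nonzero. The \emph{RS code over $\Fq$} with these points and multipliers, $r$ parities and node size $\alpha$ consists of all $x\in(\Fq^\alpha)^n$ such that
\begin{equation}\label{eq:RS}
\sum_{i=1}^n v_if(z_i)\,x_i=0\qquad\text{for all }f\in\Fq[z]\text{ of degree less than }r .
\end{equation}
The first $n-r$ nodes are the information nodes.
\end{definition}

This is the $\alpha$-fold interleaving of a generalized RS code, and it is MDS.

\begin{definition}[Conversion \cite{MR22,MMR}]
Let $k^I\ne k^F$. A set of $M$ information nodes is partitioned into $\lambda^I$ codewords of an initial MDS code, and also into $\lambda^F$ codewords of a final MDS code with the same node size. In a \emph{conversion}, every initial node sends a function of its content, its \emph{download}, to a coordinator. The coordinator must compute all final parities. The conversion \emph{has linear downloads} if these functions are $\Fq$-linear.
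\end{definition}

As in~\cite{SCR}, the information nodes stay unchanged and are modeled as independent and uniform. We measure entropy $\HH$ in nodes, that is, in units of $\alpha\log_2q$ bits. The \emph{read bandwidth cost} $\bw$ is the sum of the entropies of the downloads. A linear download with kernel $W$ costs $1-\dim(W)/\alpha$. A parity of an MDS code depends on exactly the information nodes of its own codeword, so no initial parity can serve as a final one. The write cost is thus always $\lambda^Fr^F$, and only $\bw$ needs to be optimized.

In our problem the initial code is prescribed. The partitions, the downloads and the final code may be chosen.

\subsection{Conversion Cost of MDS Convertible Codes}

When both codes may be designed, the optimal $\bw$ in the merge regime is $\Gamma$~\cite{MRmerge}. That paper also handles a finite list of possible final parameters, which must be known when the data is encoded. In the split regime the optimum is $\Gamma$ if $r^I\le r^F$ or $r^F\ge k^F$. If $r^F<r^I\le k^F$, it is
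\begin{equation}\label{eq:designed}
\lambda^Fr^F\,\frac{(\lambda^F-1)k^F+r^I}{(\lambda^F-1)r^F+r^I}.
\end{equation}
The constructions are from~\cite{MRsplit}. The matching lower bounds were completed in~\cite{SCR} for all systematic codes and in~\cite{WH1} for linear conversions. Wang and Hu~\cite{WH2} settled the remaining range $r^F<k^F<r^I$ for linear conversions.

For $r^I\ge r^F$, the number $\Gamma$ equals the optimal read access cost of linear MDS convertible codes, found by Maturana, Mukka and Rashmi~\cite{MMR}. We use their partitions. They also observed that any systematic MDS code can be split with optimal access cost.

\subsection{Other Related Work}

Access-optimal merges with suitably chosen RS codes appear in~\cite{Kong,GCT}. Yang, Cai, Lei and Tang~\cite{YCLT} obtain bandwidth-optimal merges by applying repair techniques to initial codes that are regenerating codes. The bandwidth cost of locally repairable convertible codes is studied in~\cite{CSR,SF}.

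Low-bandwidth repair of RS codes through subfields was developed by Guruswami and Wootters~\cite{GW} and extended to other linear functions by Shutty and Wootters~\cite{SW}. Tamo, Ye and Barg~\cite{TYB} obtained optimal repair by giving a failed node an evaluation point of high degree over a field containing the other points. Lemma~\ref{lem:RS} adapts that idea. In conversion, the point of high degree need not belong to the initial code. The count of zeros of a determinant in Lemma~\ref{lem:rank} is in the spirit of~\cite{GK}.

\section{Basic Constraints on MDS Code Conversion}\label{sec:basic}

From here on we abbreviate
\[
K=k^I,\qquad R=r^I,\qquad r=r^F,\qquad \rho=\min\{R,r\}.
\]
A \emph{cell} is the set of information nodes shared by one initial and one final codeword, if that set is nonempty. For an initial codeword $P$, let $\kappa(P)$ be the size of its largest cell, and let $\gamma(P)$ be the cost of the downloads from its nodes. Thus $\bw=\sum_P\gamma(P)$.

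\begin{proposition}\label{prop:same}
Suppose that two values of the data produce the same downloads. Then, within each final codeword, their information nodes either agree or differ in more than $r$ places.
\end{proposition}

\begin{proof}
The two values have the same final parities, and the final code is MDS.
\end{proof}

The next proposition is the partition bound underlying~\cite{MMR}. We include a short proof.

\begin{proposition}\label{prop:partition}
For any partitions, $\sum_P(\kappa(P)-r)^+\le\Sigma$.
\end{proposition}

\begin{proof}
Mark one largest cell in each initial codeword. We claim that a final codeword containing $j$ marked cells contributes at most
\[
a(K-r)^++(j-a)(b-r)^+
\]
to the sum. If $j\le a$, it contributes at most $j(K-r)^+$, which suffices because $b<K$. Let $j>a$. If at most $a$ of these cells have more than $r$ nodes, it contributes at most $a(K-r)^+$. Otherwise it contributes at most $k^F-(a+1)r=a(K-r)+(b-r)$. This proves the claim. The numbers $j-a$ add up to $e$ over the final codewords.
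\end{proof}

Fix an initial codeword $P$ with cells $B_1,B_2,\dots$ of sizes $k_1,k_2,\dots$. Let $V_i$ be the download from information node $i$, and put
\[
u_t=\frac1{k_t}\sum_{i\in B_t}\bigl(1-\HH(V_i)\bigr)\in[0,1].
\]
This is the fraction of the cell $B_t$ that is not downloaded. The following is the cut-set argument of~\cite{MRmerge,MRsplit,SCR}, written for cells of unequal sizes.

\begin{lemma}\label{lem:cut}
Every conversion between MDS codes satisfies $\sum_t\min\{r,k_t\}\,u_t\le R$. If $R\le r$ or $k^I$ divides $k^F$, it also satisfies $\bw\ge\Gamma$.
\end{lemma}

\begin{proof}
Let $\sigma\le R$ be the cost of the downloads from the parities of $P$. Let $T$ contain $\min\{r,k_t\}$ nodes of each cell $B_t$, and condition on all information nodes outside $T$. The only downloads that can still vary are those from $T$ and from the parities of $P$. They determine the final parities, which determine the nodes in $T$. Hence $|T|\le\sum_{i\in T}\HH(V_i)+\sigma$. Averaging over $T$ gives
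\[
\sum_t\min\{r,k_t\}\,u_t\le\sigma\le R .
\]
Consequently,
\[
\gamma(P)=K-\sum_tk_tu_t+\sigma\ \ge\ K-(\kappa(P)-r)^+\sum_{t:\,k_t>r}u_t .
\]
The last sum is at most $R/r$. If $k^I$ divides $k^F$, there is only one cell, so the sum is also at most $1$. In both cases of the lemma it is at most $\rho/r$. Now sum over $P$ and apply Proposition~\ref{prop:partition}.
\end{proof}

\section{Bandwidth Cost of Conversion from a Prescribed Code}\label{sec:main}

\subsection{Converting an Arbitrary Linear MDS Code}

Let the initial code be linear. Given subspaces $W_1,\dots,W_K\subseteq\Fq^\alpha$, define
\[
\cN=\{x\in W_1\times\dots\times W_K:\ \text{the first $\rho$ initial parities of $x$ are zero}\}.
\]
Let $\cN_b$ consist of the vectors of $\cN$ that vanish outside $[b]$, restricted to $[b]$. Put
\[
\cN^F=\cN^a\times\cN_b\subseteq(\Fq^\alpha)^{k^F}.
\]

\begin{lemma}\label{lem:procedure}
Suppose that every $W_i$ has dimension $\rho\alpha/r$, and that the final code is a linear MDS code whose parities vanish on $\cN^F$. Then there is a conversion with linear downloads and $\bw=\Gamma$.
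\end{lemma}

\begin{proof}
Let each final codeword consist of the information nodes of $a$ whole initial codewords, followed by a tail of $b$ nodes. This leaves $e$ initial codewords. We have $eK=\lambda^Fb$, so $e<\lambda^F$. Use the first $b$ nodes of each leftover codeword as one tail, and fill the other tails with the remaining nodes.

Among the $a\lambda^F$ whole codewords and these $e$ tails, call a cell \emph{active} if it has more than $r$ nodes. The downloads are as follows. The $i$-th node of an active cell sends its content modulo $W_i$. Every other information node sends its whole content. An initial codeword that has an active cell also sends its first $\rho$ parities.

An active cell of size $c$ saves $c\rho/r-\rho=(c-r)\rho/r$ over the default approach. The total cost is therefore $\Gamma$.

If two values of the data give the same downloads, their difference vanishes outside the active cells, and on each active cell it lies in $\cN$ or $\cN_b$. On each final codeword the difference thus lies in $\cN^F$. Hence the downloads determine the final parities.
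\end{proof}

A suitable final code exists as soon as $\cN^F$ has distance greater than $r$.

\begin{lemma}\label{lem:embed}
Let $\F$ be a field with more than $2^{k+r}r\beta$ elements. Let $\mathcal A\subseteq(\F^\beta)^k$ be a subspace in which every nonzero vector has more than $r$ nonzero nodes. Then some linear $[k+r,k,\beta]$ MDS code over $\F$ has parities that vanish on $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the quotient map by $\mathcal A$. Take the parity map to be $D\Pi$, where $D$ is a matrix of indeterminates with $r\beta$ rows. For $j\le r$, the map $\Pi$ is injective on the vectors supported on any given $j$ nodes. So any one $j\times j$ block submatrix of $D\Pi$ can be made the identity by a choice of $D$. Its determinant is therefore a nonzero polynomial, of degree at most $r\beta$. There are fewer than $2^{k+r}$ such determinants, so their product is nonzero at some point over $\F$.
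\end{proof}

\begin{lemma}\label{lem:any}
Every linear MDS initial code has an interleaving that can be converted into a linear MDS code with linear downloads and $\bw=\Gamma$.
\end{lemma}

\begin{proof}
If $K\le r$, then $\Gamma=M$ and the default approach suffices. Let $K>r$. By interleaving, regard the code as a code with node size $\alpha_0$ over an extension $\F$ of $\Fq$ that is as large as we need. Write its first $\rho$ parities as $\sum_iA_ix_i$, where $A_i$ is a $\rho\alpha_0\times\alpha_0$ matrix. Any $\rho$ of the $A_i$ form an invertible matrix.

Interleave $r$ copies of this code, indexed by $\mathbb Z/r\mathbb Z$. Let $G_i$ be an $r\times\rho$ matrix over $\F$, and let $W_i$ be the column space of $G_i\otimes I_{\alpha_0}$. For a set $T=\{i_0,\dots,i_{r-1}\}\subseteq[K]$, consider the square matrix
\[
A_T=\bigl[\,G_{i_0}\otimes A_{i_0}\ \big|\ \cdots\ \big|\ G_{i_{r-1}}\otimes A_{i_{r-1}}\,\bigr].
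\]
If it is invertible, then $G_i$ has rank $\rho$ for $i\in T$, and no nonzero vector of $\cN$ is supported in $T$.

The determinant of $A_T$ is a nonzero polynomial in the entries of the $G_i$. Indeed, let the columns of $G_{i_j}$ be the unit vectors with indices $j,j+1,\dots,j+\rho-1$. Each of the $r$ copies then involves exactly $\rho$ distinct nodes. After a permutation of columns, $A_T$ is block diagonal with invertible blocks.

Since $\F$ is large, we can make all the $A_T$ invertible at once. Then each $W_i$ has relative dimension $\rho/r$, and every nonzero vector of $\cN$ has more than $r$ nonzero nodes. The same holds for $\cN^F$. Apply Lemmas~\ref{lem:embed} and~\ref{lem:procedure}.
\end{proof}

\subsection{Converting an RS Code into an RS Code}

For RS codes the subspaces and the final code can be written down, and little interleaving is needed. We use the standard fact that the Moore matrix $(w_j^{Q^c})_{0\le c<s,\,j\in[s]}$ is invertible when $w_1,\dots,w_s$ are linearly independent over $\F_Q$.

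\begin{lemma}\label{lem:RS}
Let the initial code be any RS code over $\Fq$ with node size $\alpha$. Assume that $q^\alpha\ge q\lceil k^F/K\rceil+r$ and, if $R<r$, that $r$ divides $\alpha$. Then the code can be converted into a scalar RS code over $\EE=\F_{q^\alpha}$ with linear downloads and $\bw=\Gamma$.
\end{lemma}

\begin{proof}
Identify $\Fq^\alpha$ with $\EE$. Deleting the last $R-\rho$ parities leaves an RS code with $\rho$ parities, as one sees by restricting \eqref{eq:RS} to polynomials that vanish at the deleted points. Let $v_i$ now denote the multipliers of this code. Every $x\in\cN$ satisfies
\begin{equation}\label{eq:old}
\sum_{i=1}^Kv_if(z_i)\,x_i=0\qquad\text{for all }f\in\EE[z]\text{ of degree less than }\rho .
\end{equation}
We will find a polynomial $p$ without roots in $\Fq$, and subspaces $W_i$ of dimension $\rho\alpha/r$, such that every $x\in\cN$ satisfies the stronger condition
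\begin{equation}\label{eq:new}
\sum_{i=1}^K\frac{v_i}{p(z_i)}f(z_i)\,x_i=0\qquad\text{for all }f\in\EE[z]\text{ of degree less than }r .
\end{equation}

If $\rho=r$, take $p=1$ and $W_i=\EE$. Otherwise let $\BB=\F_Q$ be the subfield with $[\EE:\BB]=r$. It contains $\Fq$. Choose $y$ with $\EE=\BB(y)$, put $y_c=y^{Q^c}$, and define
\[
\pi(z)=\prod_{c=0}^{r-1}(z-y_c)\in\BB[z],\qquad
p(z)=\prod_{c=\rho}^{r-1}(z-y_c),\qquad
f_c(z)=\frac{\pi(z)}{z-y_c}.
\]
The $y_c$ are distinct and lie outside $\BB$. In particular, $f_0,\dots,f_{r-1}$ form a basis of the polynomials of degree less than $r$. Choose $w_1,\dots,w_\rho\in\EE$ linearly independent over $\BB$, and let
\[
W_i=\frac{p(z_i)}{v_i}\,(\BB w_1+\dots+\BB w_\rho).
\]

For $x\in\cN$, write $v_ix_i/p(z_i)=\sum_j\xi_{ij}w_j$ with $\xi_{ij}\in\BB$, and put $\tau_j=\sum_i\xi_{ij}f_0(z_i)$. Since $z_i\in\BB$, we have $f_0(z_i)^{Q^c}=f_c(z_i)$. The left side of \eqref{eq:new} for $f=f_c$ therefore equals
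\[
\sum_{j=1}^\rho w_j\,\tau_j^{Q^c}.
\]
For $c<\rho$, the polynomial $f_c$ is $p$ times a polynomial of degree $\rho-1$, so this sum is zero by \eqref{eq:old}. Raising the $c$-th equation to the power $Q^{\rho-1-c}$ gives
\[
\sum_jw_j^{Q^{\rho-1-c}}\,\tau_j^{Q^{\rho-1}}=0\qquad(0\le c<\rho).
\]
The Moore matrix is invertible, so every $\tau_j$ is zero. Hence \eqref{eq:new} holds for all $f_c$, and so for all $f$.

It remains to define the final code. Divide its information positions into $\lceil k^F/K\rceil$ consecutive blocks of size $K$, the last possibly shorter. Assign to these blocks elements $\theta_t\in\EE$ from distinct additive cosets of $\Fq$. Give position $i$ of block $t$ the point $z_i+\theta_t$ and the multiplier $v_i/p(z_i)$. Give the parities any $r$ unused points and multiplier $1$. The assumption on $q^\alpha$ makes these choices possible.

Translation by $\theta_t$ preserves the degree of a polynomial. So by \eqref{eq:new}, each block of a vector in $\cN^F$ contributes zero to every check of the final code. The final parities thus vanish on $\cN^F$, and Lemma~\ref{lem:procedure} applies.
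\end{proof}

For example, two codewords of any $[14,10]$ RS code over $\F_{256}$ can be merged into a $[26,20]$ RS codeword by processing six bytes of each node at a time. The cost is $44/3$ nodes instead of $20$, and no designed pair of codes does better.

\subsection{An Exact Lower Bound for Linear Downloads}

When $R>r$, the conversions above ignore $R-r$ parities. Designed codes put these parities to use, as \eqref{eq:designed} shows. With linear downloads, RS codes cannot.

\begin{lemma}\label{lem:linear}
Let the initial code be an RS code over $\Fq$ with any node size. Every conversion with linear downloads, into any MDS code, has $\bw\ge\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut} we may assume $R\ge r$. Fix an initial codeword $P$ and put $d=(\kappa(P)-r)^+$. By Proposition~\ref{prop:partition}, it suffices to show that $\gamma(P)\ge K-d$.

Let $W_1,\dots,W_{K+R}$ be the kernels of the downloads from all nodes of $P$. If $\gamma(P)<K-d$, then $\sum_i\dim W_i>(R+d)\alpha$. So there is a nonzero $x\in\prod_iW_i$ with
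\begin{equation}\label{eq:extra}
\sum_{i=1}^{K+R}v_iz_i^j\,x_i=0\qquad(0\le j<R+d).
\end{equation}
In particular, $x$ is a nonzero initial codeword, so it is nonzero on some cell $B$. Let $T$ be its support in $B$. Let $g\in\Fq[z]$ be the product of $z-z_i$ over $(|T|-r)^+$ of the nodes $i\in T$. Then $\deg g\le d$.

By \eqref{eq:extra}, the vector $x'=(g(z_i)x_i)_i$ is also an initial codeword. Each $x_i'$ lies in $W_i$, so all downloads of $x'$ are zero. On the cell $B$ it has exactly $\min\{|T|,r\}$ nonzero nodes. Place $x'$ in $P$ and zero in the other initial codewords. Comparing this with the all-zero data contradicts Proposition~\ref{prop:same}.
\end{proof}

\subsection{A Lower Bound for Arbitrary Downloads}

The last proof multiplies the kernel of a download by elements of $\Fq$. This step fails for nonlinear downloads, and also for the trace downloads used in RS repair. We now give a different argument for $q=2^m$. Its aim is the inequality $\sum_tu_t\le1+o(1)$ over the large cells. First we approximate the contribution of a cell to the parities by a binary subspace. Then we show that a binary subspace cannot tell two large sets of evaluation points apart.

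Let $\cG=(\Fq^\alpha)^R$, regarded as a vector space over $\F_2$. A random element of $\cG$ has entropy at most $R$. For a binary subspace $L\subseteq\cG$, let $U_L$ be uniform on $L$ and independent of everything else. Then
\[
\HH(X\bmod L)=\HH(X+U_L)-\HH(U_L).
\]
For independent $X,Y,Z$ in $\cG$ we have $\HH(X+Y)\ge\HH(X)$, and the submodularity inequality~\cite{Madiman}
\begin{equation}\label{eq:submod}
\HH(X+Y+Z)-\HH(Y+Z)\le\HH(X+Y)-\HH(Y).
\end{equation}
For independent $X,Y$, put $d[X;Y]=\HH(X+Y)-\tfrac12\HH(X)-\tfrac12\HH(Y)\ge0$. We use the entropic polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao.

\begin{proposition}[{\cite[Theorem 1.8]{GGMT}}]\label{prop:PFR}
For independent random variables $X,Y$ in a finite vector space over $\F_2$, there is a subspace $L$ with $d[X;U_L]+d[Y;U_L]\le11\,d[X;Y]$.
\end{proposition}

\begin{lemma}\label{lem:subspace}
Let $\zeta_1,\dots,\zeta_k$ be independent random elements of $\cG$, where $k\ge2$, and let $S$ be their sum. Put $\epsilon=23R/\lfloor\log_2k\rfloor$. There is a binary subspace $L\subseteq\cG$ with
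\[
\HH(S+U_L)-\HH(S)\le\epsilon
\qquad\text{and}\qquad
\frac1k\sum_{j=1}^k\HH(\zeta_j\bmod L)\le\epsilon .
\]
\end{lemma}

\begin{proof}
For $J\subseteq[k]$, let $S_J=\sum_{j\in J}\zeta_j$. Let $h(n)$ be the average of $\HH(S_J)$ over all sets of size $n$. The function $h$ is nondecreasing with values in $[0,R]$. So some power of two $n\le k/2$ satisfies $h(2n)-h(n)\le\epsilon/23$.

Choose disjoint sets $J,J'$ of size $n$ uniformly at random. Let $\Delta=d[S_J;S_{J'}]$, and let $\Delta'$ be the average of $\HH(S_J+\zeta_j)-\HH(S_J)$ over $j\notin J$. Their expectations are $h(2n)-h(n)$ and $h(n+1)-h(n)$, and both are at most $\epsilon/23$. Fix $J,J'$ with $22\Delta+\Delta'\le\epsilon$.

Proposition~\ref{prop:PFR} gives a subspace $L$ with
\[
\bigl(\HH(S_J+U_L)-\HH(S_J)\bigr)+\HH(S_J\bmod L)=2\,d[S_J;U_L]\le22\Delta .
\]
Both terms on the left are nonnegative, so each is at most $22\Delta$. The first assertion follows from \eqref{eq:submod} with $X=U_L$, $Y=S_J$ and $Z=S_{[k]\setminus J}$.

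For $j\in J$, we have $\HH(\zeta_j\bmod L)\le\HH(S_J\bmod L)\le22\Delta$. For $j\notin J$, inequality \eqref{eq:submod} gives
\begin{align*}
\HH(\zeta_j\bmod L)&\le\HH(\zeta_j+S_J+U_L)-\HH(U_L)\\
&\le\HH(\zeta_j+S_J)-\HH(S_J)+\HH(S_J\bmod L).
\end{align*}
The average over all $j$ is thus at most $22\Delta+\Delta'\le\epsilon$.
\end{proof}

For $z\in\Fq$, define the injective map $\nu_z:\Fq^\alpha\to\cG$ by $\nu_z(w)=(w,zw,\dots,z^{R-1}w)$. For a binary subspace $L\subseteq\cG$, put
\[
\phi_L(z)=\frac{\dim_{\F_2}\nu_z^{-1}(L)}{m\alpha}\in[0,1].
\]
For $Z\subseteq\Fq$, let $\phi_L(Z)$ be the average of $\phi_L$ over $Z$.

\begin{lemma}\label{lem:rank}
If $Z,Z'\subseteq\Fq$ each have at least $k$ elements, then every binary subspace $L\subseteq\cG$ satisfies
\[
|\phi_L(Z)-\phi_L(Z')|\le\delta:=\frac{\log_2(Rq/k)+2}{\log_2q}.
\]
\end{lemma}

\begin{proof}
Let $D=\lceil\log_2(Rq/k)\rceil$. We may assume $D<m$, since otherwise $\delta\ge1$. Write $L$ as the common kernel of binary linear forms $\psi_1,\dots,\psi_N$. With $\Tr$ the trace from $\Fq$ to $\F_2$, there are polynomials $P_{h\ell}\in\Fq[z]$ of degree less than $R$ such that
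\[
\psi_h(\nu_z(w))=\Tr\Bigl(\sum_{\ell=1}^\alpha P_{h\ell}(z)w_\ell\Bigr)
=\sum_{\ell=1}^\alpha\sum_{c=0}^{m-1}P_{h\ell}(z)^{2^c}\,w_\ell^{2^c}.
\]
Let $A(z)$ be the $N\times m\alpha$ polynomial matrix with entry $P_{h\ell}(z)^{2^c}$ in row $h$ and column $(\ell,c)$. In a binary basis of $\Fq$, the matrix of the map $w\mapsto(\psi_h(\nu_z(w)))_h$ is $A(z)$ times an invertible block diagonal Moore matrix. Hence
\[
\rank A(z)=m\alpha\,(1-\phi_L(z))\qquad(z\in\Fq).
\]

Let $A'$ consist of the columns with $c<m-D$, and let $\mu$ be its rank over the field $\Fq(z)$. At every point of $\Fq$ we have $\rank A'(z)\le\mu$ and
\[
\rank A'(z)\le\rank A(z)\le\mu+D\alpha .
\]
Choose a nonzero $\mu\times\mu$ minor of $A'$. Its degree is at most
\[
\sum_{c<m-D}\alpha R\,2^c\le\alpha Rq\,2^{-D}\le\alpha k .
\]
The determinant of a square polynomial matrix vanishes at a point to order at least the corank there. Therefore
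\[
\sum_{z\in\Fq}\bigl(\mu-\rank A'(z)\bigr)\le\alpha k ,
\]
and every term is nonnegative. So the average of $\rank A(z)$ over any set of at least $k$ points lies in $[\mu-\alpha,\ \mu+D\alpha]$. Dividing by $m\alpha$ gives the bound $(D+1)/m\le\delta$.
\end{proof}

Neither $\epsilon$ nor $\delta$ depends on $\alpha$. The next bound thus holds however many codewords are processed together.

\begin{lemma}\label{lem:nonlinear}
Let the initial code be an RS code over $\Fq$, $q=2^m$, with any node size. Consider any conversion into any MDS code. If $B_1,\dots,B_s$ are distinct cells of one initial codeword, each with at least $k\ge2$ nodes, then
\[
\sum_{t=1}^su_t\ \le\ 1+s\,\frac{\log_2(Rq/k)+2}{\log_2q}+\frac{23\,s^2R}{\lfloor\log_2k\rfloor}.
\]
\end{lemma}

\begin{proof}
For each node $i$ in these cells, choose a largest set of contents on which its download is constant. Let $\xi_i$ be uniform on this set, independently for all $i$. Entropy is at least min-entropy, so $\HH(\xi_i)\ge1-\HH(V_i)$. Put
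\[
\zeta_i=\nu_{z_i}(v_i\xi_i),\qquad S_t=\sum_{i\in B_t}\zeta_i,\qquad S_{<t}=S_1+\dots+S_{t-1}.
\]

We claim that for $i\in B_t$, the sum $\zeta_i+S_{<t}$ determines $\xi_i$. If not, there are two values of the data with the following properties. They differ at $i$, they agree outside $\{i\}\cup B_1\cup\dots\cup B_{t-1}$, and they give the same downloads from all information nodes. They also give the same value of $\sum_{j\le K}\nu_{z_j}(v_jx_j)$. By \eqref{eq:RS}, this value determines the initial parities, so all downloads agree. But the two values differ in exactly one information node of the final codeword containing $B_t$. This contradicts Proposition~\ref{prop:same}. The claim gives
\begin{equation}\label{eq:direct}
\HH(\zeta_i+S_{<t})=\HH(\xi_i)+\HH(S_{<t})\qquad(i\in B_t).
\end{equation}

Let $\epsilon$ and $\delta$ be as in Lemmas~\ref{lem:subspace} and~\ref{lem:rank}. Apply Lemma~\ref{lem:subspace} to each cell $B_t$ to get a subspace $L_t$. Put $\Lambda_0=0$ and $\Lambda_t=L_1+\dots+L_t$.

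Fix $t$ and let $U=U_{L_1}+\dots+U_{L_{t-1}}$, which is uniform on $\Lambda_{t-1}$. Add the $U_{L_j}$ to $S_{<t}$ one at a time. By \eqref{eq:submod}, the $j$-th step raises the entropy by at most $\HH(S_j+U_{L_j})-\HH(S_j)\le\epsilon$. Thus
\[
\HH(S_{<t}+U)\le\HH(S_{<t})+(t-1)\epsilon .
\]
For $i\in B_t$ it follows that
\begin{align*}
\HH(\zeta_i\bmod\Lambda_{t-1})&=\HH(\zeta_i+U)-\HH(U)\\
&\ge\HH(\zeta_i+U+S_{<t})-\HH(U+S_{<t})&&\text{by \eqref{eq:submod}}\\
&\ge\HH(\zeta_i+S_{<t})-\HH(S_{<t})-(t-1)\epsilon\\
&=\HH(\xi_i)-(t-1)\epsilon&&\text{by \eqref{eq:direct}.}
\end{align*}

On the other hand, knowing $\zeta_i$ modulo a subspace $\Lambda$ is the same as knowing $v_i\xi_i$ modulo $\nu_{z_i}^{-1}(\Lambda)$. Counting the cosets of $\nu_{z_i}^{-1}(\Lambda_{t-1})$ in $\nu_{z_i}^{-1}(\Lambda_t)$ gives
\[
\HH(\zeta_i\bmod\Lambda_{t-1})\le\HH(\zeta_i\bmod\Lambda_t)+\phi_{\Lambda_t}(z_i)-\phi_{\Lambda_{t-1}}(z_i).
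\]
Since $L_t\subseteq\Lambda_t$, the first term on the right has average at most $\epsilon$ over $i\in B_t$. Let $Z_t$ be the set of points of $B_t$. Averaging the two bounds over $B_t$ yields
\[
u_t\le\phi_{\Lambda_t}(Z_t)-\phi_{\Lambda_{t-1}}(Z_t)+t\epsilon .
\]
For $t\ge2$, Lemma~\ref{lem:rank} gives $\phi_{\Lambda_{t-1}}(Z_t)\ge\phi_{\Lambda_{t-1}}(Z_{t-1})-\delta$. The sum over $t$ now telescopes:
\[
\sum_{t=1}^su_t\le\phi_{\Lambda_s}(Z_s)+s\delta+s^2\epsilon\le1+s\delta+s^2\epsilon .\qedhere
\]
\end{proof}

We can now state the main result. The Appendix derives it from the preceding lemmas.

\begin{theorem}\label{thm:main}
Let $k^I\ne k^F$ and $r^I,r^F\ge1$, and let $\Gamma$ be given by \eqref{eq:Gamma}.
\begin{enumerate}
\item[(a)] Every linear $[k^I+r^I,k^I]$ MDS code, suitably interleaved, can be converted into a linear $[k^F+r^F,k^F]$ MDS code with linear downloads and $\bw=\Gamma$. For an RS code over $\Fq$, the final code can be an RS code over $\F_{q^\alpha}$, for any multiple $\alpha$ of $r^F$ with $q^\alpha\ge q\lceil k^F/k^I\rceil+r^F$.
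\item[(b)] If $r^I\le r^F$ or $k^I$ divides $k^F$, every conversion between MDS codes has $\bw\ge\Gamma$.
\item[(c)] For all parameters, every conversion of an RS code over $\Fq$ with $\Fq$-linear downloads has $\bw\ge\Gamma$.
\item[(d)] For every $r^I$ and $\varepsilon>0$ there are $c>0$ and $q_0$ with the following property. If $q\ge q_0$ is a power of two and $k^I\ge q^{1-c}$, then every conversion of an RS code over $\Fq$, with arbitrary downloads, has $\bw\ge\Gamma-\varepsilon M$.
\end{enumerate}
The lower bounds hold for every node size, all partitions and every final MDS code, linear or not.
\end{theorem}

\begin{corollary}\label{cor:gap}
In the split regime, fix $\lambda^F\ge2$ and $r^I>r^F$, and let $k^F\to\infty$. For RS codes of length $q^{1-o(1)}$ in characteristic two, the least read bandwidth cost exceeds that of the best designed codes by a factor tending to
\[
1+\frac{r^I-r^F}{\lambda^Fr^F}.
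\]
The same holds for all RS codes if their downloads are linear.
\end{corollary}

\begin{proof}
Here $\Gamma=(\lambda^F-1)k^F+r^F$. Apply Theorem~\ref{thm:main} and divide by \eqref{eq:designed}.
\end{proof}

\begin{remark}[Short codes]\label{rem:short}
Part (d) fails without a condition on the length. Let $q=Q^3$ and $\Fq=\F_Q(\omega)$, and let $\Tr$ be the trace to $\F_Q$. Take $\alpha=1$, $k^F=Q-1$, $k^I=2k^F$, $r^I=2$, $r^F=1$, and all multipliers equal to $1$. For $z\in\F_Q^*$, place an information node $x_z$ at the point $z$ and an information node $x_z'$ at the point $\omega z$. Let the final parity of a block $(x_z)$ be
\[
\Bigl(\sum_z\Tr(x_z),\ \sum_zz\Tr(\omega x_z),\ \sum_z\Tr(\omega^2x_z)\Bigr).
\]
Each node contributes bijectively, so this code is MDS. Download $\Tr(x_z)$, $\Tr(\omega^2x_z')$ and both parities. The parities give $s_0=\sum_z(x_z+x_z')$ and $s_1=\sum_zz(x_z+\omega x_z')$. One coordinate of each final parity is a sum of downloads. The others follow, after subtracting known terms, from $\Tr(\omega s_1)$ and $\Tr(\omega^2s_0)$ for the first block, and from $\Tr(s_0)$ and $\Tr(s_1)$ for the second. The cost is $2k^F/3+2$, while $\Gamma=k^F+1$.
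\end{remark}

\begin{remark}[Computation at the nodes]
For $r^I<r^F$, our conversions save network traffic but need not save disk reads. This cannot be avoided if the nodes of an interleaved scalar MDS code only return stored elements of $\Fq$. Any $r^I+1$ unread symbols of one scalar codeword support a nonzero codeword, which contradicts Proposition~\ref{prop:same}. Such a conversion therefore costs at least $M$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For merges, and for conversions that do not reduce the number of parities, every linear MDS code is already a bandwidth-optimal initial code. The final code is again a linear MDS code, so such conversions can be repeated, with further interleaving, without knowing the later parameters. When codewords are split and the number of parities falls, advance design matters. RS codes then attain only the access-optimal cost. This is exact for linear downloads, and it holds asymptotically for arbitrary downloads from long codes in characteristic two.

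\paragraph*{Open Problems and Future Work}
We have not determined the cost of arbitrary downloads from short RS codes when $r^I>r^F$. The error term in Lemma~\ref{lem:nonlinear} is too large to say anything for $q=256$, and by Remark~\ref{rem:short} the bound can fail at length about $q^{1/3}$. It would be useful to locate the threshold. Nonlinear downloads over large prime fields are also open, since Proposition~\ref{prop:PFR} is specific to small characteristic.

\begin{thebibliography}{99}

\bibitem{KRG} S. Kadekodi, K. V. Rashmi, and G. R. Ganger, ``Cluster storage systems gotta have HeART: improving storage efficiency by exploiting disk-reliability heterogeneity,'' in \emph{USENIX FAST}, 2019.

\bibitem{MR22} F. Maturana and K. V. Rashmi, ``Convertible codes: enabling efficient conversion of coded data in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{MRmerge} F. Maturana and K. V. Rashmi, ``Bandwidth cost of code conversions in distributed storage: fundamental limits and optimal constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023. arXiv:2008.12707.

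\bibitem{MRsplit} F. Maturana and K. V. Rashmi, ``Bandwidth cost of code conversions in the split regime,'' in \emph{IEEE ISIT}, 2022. arXiv:2205.06793.

\bibitem{SCR} S. Singhvi, S. Chopra, and K. V. Rashmi, ``Tight lower bounds on the bandwidth cost of MDS convertible codes in the split regime,'' arXiv:2511.12279, 2025.

\bibitem{WH1} L. Wang and S. Hu, ``Lower bounds on conversion bandwidth for MDS convertible codes in split regime,'' arXiv:2511.00953, 2025.

\bibitem{WH2} L. Wang and S. Hu, ``Optimal conversion bandwidth for MDS convertible codes in the split regime with $r^F<k^F<r^I$,'' arXiv:2610.08349, 2026.

\bibitem{MMR} F. Maturana, V. S. C. Mukka, and K. V. Rashmi, ``Access-optimal linear MDS convertible codes for all parameters,'' in \emph{IEEE ISIT}, 2020. arXiv:2006.03042.

\bibitem{Kong} X. Kong, ``Locally repairable convertible codes with optimal access costs,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

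\bibitem{GCT} S. Ge, H. Cai, and X. Tang, ``MDS generalized convertible code,'' arXiv:2407.14304, 2024.

\bibitem{YCLT} Y. Yang, H. Cai, X. Lei, and X. Tang, ``Convertible codes: MSR-to-MSR conversion with optimal access and bandwidth,'' arXiv:2606.28729, 2026.

\bibitem{CSR} S. Chopra, S. Singhvi, and K. V. Rashmi, ``Bandwidth cost of locally repairable convertible codes in the global merge regime,'' arXiv:2604.15282, 2026.

\bibitem{SF} H. Shi and W. Fang, ``Tight bandwidth lower bounds and optimal constructions of locally repairable convertible codes in the global split regime,'' arXiv:2606.26742, 2026.

\bibitem{GW} V. Guruswami and M. Wootters, ``Repairing Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{SW} N. Shutty and M. Wootters, ``Low-bandwidth recovery of linear functions of Reed--Solomon-encoded data,'' in \emph{ITCS}, 2022.

\bibitem{TYB} I. Tamo, M. Ye, and A. Barg, ``The repair problem for Reed--Solomon codes: optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

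\bibitem{GK} V. Guruswami and S. Kopparty, ``Explicit subspace designs,'' \emph{Combinatorica}, vol.~36, 2016.

\bibitem{Madiman} M. Madiman, ``On the entropy of sums,'' in \emph{IEEE Information Theory Workshop}, 2008.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025. arXiv:2311.05762.

\end{thebibliography}

\appendix

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemmas~\ref{lem:any} and~\ref{lem:RS}, part (b) from Lemma~\ref{lem:cut}, and part (c) from Lemma~\ref{lem:linear}.

For part (d), we may assume $\varepsilon\le1$. By part (b), we may also assume $r\le R$, so that $\Gamma=M-\Sigma$. Put
\[
\eta=\frac{\varepsilon}{4R},\qquad c=\frac{\eta\varepsilon}{8},\qquad k=\lceil\eta K\rceil .
\]
Fix an initial codeword $P$, and call a cell of $P$ \emph{large} if it has at least $k$ nodes. There are at most $1/\eta$ large cells. Since $K\ge q^{1-c}$, we have
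\[
\log_2(Rq/k)\le c\log_2q+\log_2(R/\eta),
\]
and $k\to\infty$ as $q\to\infty$. Lemma~\ref{lem:nonlinear} therefore gives
\[
\sum_{t\text{ large}}u_t\le1+\frac c\eta+o(1)\le1+\frac\varepsilon4
\]
once $q$ exceeds a bound that depends only on $R$ and $\varepsilon$.

Every other cell has fewer than $\eta K$ nodes, and $\sum_tu_t\le R$ by Lemma~\ref{lem:cut}. Hence
\[
\sum_tk_tu_t\le\kappa(P)\Bigl(1+\frac\varepsilon4\Bigr)+\eta KR\le\kappa(P)+\frac{\varepsilon K}2 .
\]
For large $q$ we also have $r\le R\le\varepsilon K/2$. It follows that
\[
\gamma(P)\ge K-\sum_tk_tu_t\ge K-(\kappa(P)-r)^+-\varepsilon K .
\]
Summing over $P$ and applying Proposition~\ref{prop:partition} gives $\bw\ge M-\Sigma-\varepsilon M=\Gamma-\varepsilon M$.
\end{proof}

\end{document}
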